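\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Convex Ancient CSF on $\sphere^2$: an Elementary Proof]{An Elementary Classification of Convex Ancient Solutions to Curve Shortening Flow on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curve shortening flow, Ancient solutions, Wirtinger's inequality}
\subjclass[2020]{53E10, 35K55}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bryan and Louie that a closed, convex, embedded ancient curve shortening flow on $\sphere^2$ is a fixed equator or a family of shrinking circles. By Wirtinger's inequality, the variance of a linear height function cannot increase while the length is at most $2\pi$. Far in the past, some height function has arbitrarily small variance. It follows that one height function is constant on every curve of the flow. We never differentiate the curvature, and we use neither the Gauss--Bonnet theorem nor the isoperimetric inequality.
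\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $F:\sphere^1\times(-\infty,T)\to\sphere^2\subset\RR^3$ be a smooth family of embeddings into the unit sphere, satisfying the curve shortening equation
\begin{equation}
\label{eq:csf}
\partial_t F = k\nu .
\end{equation}
Here $\nu$ is a unit normal to $\gamma_t=F(\sphere^1,t)$ in $\sphere^2$, and $k\nu$ is the geodesic curvature vector. We call $\gamma_t$ an \emph{ancient solution}. We take $T$ to be maximal, and translate time so that $T=0$ when $T$ is finite. The solution is \emph{convex} if $k$ does not change sign along any $\gamma_t$. This covers both $k>0$ and $k\geq0$. The purpose of this note is a simple proof of the following result.

\begin{theorem}[Bryan--Louie \cite{BL}]
\label{thm:main}
Let $\gamma_t$ be a closed, convex, embedded ancient solution on $\sphere^2$. Then either $\gamma_t$ is a fixed equator for all $t\in\RR$, or there is a point $p\in\sphere^2$ such that
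\[
\gamma_t=\{x\in\sphere^2:\ip{x}{p}=e^t\},\qquad t\in(-\infty,0).
\]
In the second case the $\gamma_t$ are geodesic circles, which tend to an equator as $t\to-\infty$ and collapse to $p$ as $t\to0$.
\end{theorem}

The original proof combines a Harnack inequality, estimates for all derivatives of the curvature, smooth backwards convergence and Aleksandrov reflection. Choi and Mantoulidis \cite[Corollary 1.3]{CM} replaced convexity by a bound on the length, using the \L ojasiewicz--Simon inequality and an analysis of the unstable directions of the equator. The simplest earlier proof that we know is due to Bryan, Ivaki and Scheuer \cite[Section 4]{BIS}. Writing $L$ for the length, they show from the evolution equation of $k$ that $L^2+(\int k\,ds)^2$ is non-increasing. Its backwards limit is at most $4\pi^2$, by the decay of $\int k\,ds$ proved in \cite{BL} and the bound $L\leq2\pi$ for convex spherical curves. They finish with the Gauss--Bonnet theorem and the spherical isoperimetric inequality, including its equality case.

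Like them, we use a monotone quantity that is already extremal at $t=-\infty$. Ours is the variance of a linear function along the curve. It is an integral of a square, so no geometric theorem is needed to find its sign or to recognise when it vanishes, and its vanishing gives the formula for $\gamma_t$ at once. None of the results used in \cite{BIS} and listed above is assumed. We need only the first variation of length and area, and Wirtinger's inequality without its equality case.

The method has precedents. Applying Wirtinger's inequality to the coordinates of a curve goes back to Hurwitz \cite{Hu}. Colding and Minicozzi \cite{CoMi}, and then Stryker and Sun \cite{SS}, use $L^2$ estimates for coordinate functions to confine ancient Euclidean flows to subspaces. Goh and Lee \cite{GL} apply Wirtinger's inequality to the height minus its mean to classify ancient flows on warped products. They assume a strict spectral inequality, which fails on the round sphere because the equator can be tilted. Here no strict inequality is needed, since we control the heights in all directions and select the direction last.

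Section \ref{sec:prelim} fixes notation. In section \ref{sec:variance} we prove that the variance is monotone. In section \ref{sec:backwards} we find very negative times at which the curve is nearly planar and not much longer than an equator. Section \ref{sec:planes} combines these facts, and notes that the same proof gives the result of Choi and Mantoulidis.

\section{Notation and Preliminaries}
\label{sec:prelim}

\subsection{Curves on $\sphere^2$}

Let $s$ be arc-length, $\tau=F_s$ the unit tangent and $\nu=F\times\tau$ the unit normal. As maps into $\RR^3$, these satisfy the Frenet equations
\begin{equation}
\label{eq:frenet}
\tau_s=k\nu-F,\qquad \nu_s=-k\tau .
\end{equation}
The \emph{height} in the direction $p\in\sphere^2$ is the function $u=\ip{F}{p}$.

On a closed curve of length $L$, a smooth function $w$ with $\int w\,ds=0$ satisfies Wirtinger's inequality
\begin{equation}
\label{eq:wirtinger}
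\int w^2\,ds\leq\Big(\frac{L}{2\pi}\Big)^2\int w_s^2\,ds .
\end{equation}
Indeed, the constant Fourier coefficient of $w$ vanishes, and differentiation multiplies the $n$th coefficient by $2\pi i n/L$.

\subsection{Evolution of height, length and area}

By \eqref{eq:csf} and \eqref{eq:frenet} we have $\partial_tF=F_{ss}+F$ and $\partial_t\,ds=\ip{(k\nu)_s}{\tau}\,ds$. Hence
\begin{equation}
\label{eq:evolution}
u_t=u_{ss}+u,\qquad \partial_t\,ds=-k^2\,ds .
\end{equation}
Let $L(t)$ be the length of $\gamma_t$, and $A(t)\in(0,4\pi)$ the area of the component of $\sphere^2\setminus\gamma_t$ into which $\nu$ points. Their first variations are
\begin{equation}
\label{eq:LA}
L'=-\int_{\gamma_t}k^2\,ds,\qquad A'=-\int_{\gamma_t}k\,ds .
\end{equation}

\section{Variance Inequality}
\label{sec:variance}

For $p\in\sphere^2$, let $\bar u(t)=L^{-1}\int_{\gamma_t}u\,ds$ be the mean of the height $u=\ip{F}{p}$. Define the (unnormalised) \emph{variance}
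\[
V_p(t)=\int_{\gamma_t}(u-\bar u)^2\,ds .
\]
It is continuous in $p$, and $0\leq V_p(t)\leq\int_{\gamma_t}u^2\,ds$.

\begin{prop}[Variance Inequality]
\label{prop:variance}
If $L(t)\leq2\pi$, then $V_p'(t)\leq0$ for every $p\in\sphere^2$.
\end{prop}

\begin{proof}
Put $w=u-\bar u$. By \eqref{eq:evolution}, $w_t=w_{ss}+w+(\bar u-\bar u')$. The last term is constant along $\gamma_t$ and $\int w\,ds=0$, so
\[
V_p'=\int_{\gamma_t}(2ww_t-k^2w^2)\,ds
=2\int_{\gamma_t}(w^2-w_s^2)\,ds-\int_{\gamma_t}k^2w^2\,ds .
\]
This is non-positive by \eqref{eq:wirtinger}.
\end{proof}

\section{Backwards Estimates}
\label{sec:backwards}

Convexity enters only through the next lemma.

\begin{lemma}
\label{lem:times}
For a convex, embedded ancient solution there are times $t_j\to-\infty$ such that
\begin{equation}
\label{eq:times}
\epsilon_j:=\int_{\gamma_{t_j}}|k|\,ds\to0 .
\end{equation}
\end{lemma}

\begin{proof}
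Since $k$ has one sign on $\gamma_t$, \eqref{eq:LA} gives $\int_{\gamma_t}|k|\,ds=|A'(t)|$. Since $0<A<4\pi$, the mean value theorem provides $t_j\in(-2j,-j)$ with $|A'(t_j)|\leq4\pi/j$.
\end{proof}

The second lemma concerns a single curve.

\begin{lemma}
\label{lem:flat}
Let $\gamma\subset\sphere^2$ be a closed, embedded curve with $\epsilon=\int_\gamma|k|\,ds<1$, and let $p$ be the value of $\nu$ at any one point. Then the height $u=\ip{F}{p}$ and the length $L$ satisfy
\[
|u|\leq\epsilon,\qquad L\leq\frac{2\pi}{1-\epsilon}.
\]
\end{lemma}

\begin{proof}
Integrating $\nu_s=-k\tau$ gives $|\nu-p|\leq\epsilon$ along $\gamma$. Therefore $|u|=|\ip{F}{p-\nu}|\leq\epsilon$ and $\ip{\nu}{p}\geq1-\epsilon$.

In particular $\gamma$ misses the poles $\pm p$, and its longitude $\theta$ about the axis $p$ satisfies
\[
\theta_s=\frac{\ip{F\times F_s}{p}}{1-u^2}=\frac{\ip{\nu}{p}}{1-u^2}\geq1-\epsilon .
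\]
So in one circuit $\theta$ increases by $2\pi m\geq(1-\epsilon)L$, where $m$ is a positive integer. It remains to see that $m=1$. As a function of $\theta$, the height has period $2\pi m$. Thus $u(\theta+2\pi)-u(\theta)$ has mean zero and vanishes somewhere. If $m\geq2$, this is a double point of $\gamma$.
\end{proof}

\section{Ancient solutions lie in parallel planes}
\label{sec:planes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t_j$ and $\epsilon_j$ from Lemma \ref{lem:times}, and let $p_j$ be the normal at a point of $\gamma_{t_j}$. After passing to a subsequence, $\epsilon_j<1$ and $p_j\to p\in\sphere^2$.

Fix $t<T$. The length is non-increasing, so Lemma \ref{lem:flat} gives $L(t)\leq L(t_j)\leq2\pi/(1-\epsilon_j)$ for large $j$. Hence $L\leq2\pi$ at all times. Proposition \ref{prop:variance} and Lemma \ref{lem:flat} now give, for large $j$,
\[
V_{p_j}(t)\leq V_{p_j}(t_j)\leq\int_{\gamma_{t_j}}\ip{F}{p_j}^2\,ds\leq2\pi\epsilon_j^2 .
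\]
Letting $j\to\infty$, we obtain $V_p(t)=0$.

Thus $u=\ip{F}{p}$ depends on $t$ alone, and \eqref{eq:evolution} reads $u_t=u$. So $u=ce^t$, where $c\geq0$ after replacing $p$ by $-p$ if necessary. A closed, embedded curve contained in a circle is the whole circle, hence
\[
\gamma_t=\{x\in\sphere^2:\ip{x}{p}=ce^t\}.
\]
If $c=0$, this is a fixed equator and $T=\infty$. If $c>0$, these circles exist exactly while $ce^t<1$, and the normalisation $T=0$ gives $c=1$.
\end{proof}

The proof used convexity only to obtain \eqref{eq:times}. A growth condition on the length does equally well, by a computation that also appears in \cite[Section 3]{GL}. This recovers \cite[Corollary 1.3]{CM}, where the length is assumed bounded.

\begin{cor}
The conclusion of Theorem \ref{thm:main} holds for every closed, embedded ancient solution on $\sphere^2$, convex or not, with $L(t)=o(\sqrt{-t})$ as $t\to-\infty$.
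\end{cor}

\begin{proof}
If no sequence satisfies \eqref{eq:times}, then there are $\delta>0$ and $t_0$ with $\int_{\gamma_t}|k|\,ds\geq\delta$ for all $t\leq t_0$. For these $t$, the Cauchy--Schwarz inequality gives $(L^2)'=-2L\int_{\gamma_t}k^2\,ds\leq-2\delta^2$. Hence $L(t)^2\geq2\delta^2(t_0-t)$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{CoM20}

\bibitem[BIS16]{BIS}
P.~Bryan, M.~N.~Ivaki and J.~Scheuer, \emph{On the classification of ancient solutions to curvature flows on the sphere}, arXiv:1604.01694.

\bibitem[BL16]{BL}
P.~Bryan and J.~Louie, \emph{Classification of convex ancient solutions to curve shortening flow on the sphere}, J. Geom. Anal. \textbf{26} (2016), 858--872. arXiv:1408.5523.

\bibitem[ChM22]{CM}
K.~Choi and C.~Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, Amer. J. Math. \textbf{144} (2022), 541--573. arXiv:1902.07697.

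\bibitem[CoM20]{CoMi}
T.~H.~Colding and W.~P.~Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 83--135. arXiv:1903.03499.

\bibitem[GL26]{GL}
B.~Goh and T.~Lee, \emph{Length bounds and rigidity for ancient curve shortening flow on warped product surfaces}, arXiv:2610.34274.

\bibitem[Hur02]{Hu}
A.~Hurwitz, \emph{Sur quelques applications g\'eom\'etriques des s\'eries de Fourier}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{19} (1902), 357--408.

\bibitem[SS19]{SS}
D.~Stryker and A.~Sun, \emph{Codimension bounds and rigidity of ancient mean curvature flows by the tangent flow at $-\infty$}, arXiv:1909.02535.

\end{thebibliography}

\end{document}
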